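# A sharp form of the Hersh–Swartz inequalities for chromatic polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hersh and Swartz proved that the h-vector of the coloring complex of an $n$-vertex graph satisfies $h_i/h_{i-1}\ge1$ for $i\le (n-1)/2$. For all large $n$ and every $i$ in this range, we find the best possible lower bound: it is a ratio of consecutive Eulerian numbers. For every $n$ we prove a positivity theorem that gives the bound $(n-1-i)/i$, and we replace their M-vector condition by the Kruskal–Katona condition. We also answer their question on regular matroids affirmatively.

## 1. Known and new results

For a polynomial $f$ of degree at most $r$, put
$$W_rf=(1-t)^{r+1}\sum_{q\ge1}f(q)\,t^{q-1}.$$
Thus $W_r(q^r)=A_r(t)=\sum_jA(r,j)t^j$, where $A(r,j)$ counts the permutations of $r$ letters with $j$ descents.

Let $G$ be a simple graph with $n$ vertices, $m\ge1$ edges and chromatic polynomial $P_G$. **Throughout, $d=n-1$.** Put
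$$h_G=\sum_j h_jt^j=W_d(q^n-P_G),\qquad w_G=\sum_jw_jt^j=W_nP_G,$$
so that
$$g_j:=h_j-h_{j-1}=A(n,j)-w_j.\tag{1}$$
Steingrímsson [St] showed that $(h_0,\dots,h_{n-2})$ is the h-vector of the coloring complex $\Delta_G$. Hersh and Swartz [HS] gave a convex ear decomposition of $\Delta_G$ and deduced:

- **(HS1)** $h_{i-1}\le h_i$ for $1\le i\le d/2$;
- **(HS2)** $h_i\le h_{n-2-i}$ for $i\le(n-2)/2$;
- **(HS3)** $(g_0,\dots,g_{\lfloor d/2\rfloor})$ is an M-vector.

They showed that these fail for general matroids, and asked whether they hold for regular matroids.

Breuer and Dall [BD] proved analogues for flow and tension polynomials. Beck and León [BL], who describe the Hersh–Swartz conditions as the strongest known in this basis, proved inequalities of the same shape as (HS1) and (HS2) for $w_G$. Huh's log-concavity theorem [Hu] concerns the monomial coefficients of $P_G$, and the recent theorem of Zhang and Dong [ZD] concerns its values at large arguments. I know of no earlier improvement of the factor $1$ in (HS1), and no earlier answer to the matroid question.

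Our main result is the optimal form of (HS1).

**Theorem 1.** *There is an absolute constant $n_0$ such that every graph with $n\ge n_0$ vertices and at least one edge satisfies*
$$\frac{h_i}{h_{i-1}}\ \ge\ \frac{A(n-1,i)}{A(n-1,i-1)}\qquad\text{for all }1\le i\le \frac{n-1}2 .$$
*For each such $i$, equality holds if and only if the graph has exactly one edge.*

For fixed $i$ the bound is asymptotic to $(1+1/i)^{n-1}$. If $i/n\to\alpha\in(0,\frac12)$, it tends to $e^\theta$, where $1/\theta-1/(e^\theta-1)=\alpha$. At $\alpha=1/4$, for example, the factor $1$ becomes about $36.4$.

I have not computed $n_0$, and I do not know whether the restriction on $n$ is needed. The next two theorems hold for every $n$.

**Theorem 2.** *Let $G$ be any graph with at least one edge.*

*(a) $h_G$ is a sum of polynomials $t^a(1+t)^b$ with $2a+b\ge n-2$. This implies (HS2) and*
$$h_i\ge\frac{n-1-i}{i}\,h_{i-1}\qquad(1\le i\le d/2).$$

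*(b) $(g_0,\dots,g_{\lfloor d/2\rfloor})$ is the f-vector of a simplicial complex, with $g_j$ faces of cardinality $j$.*

**Theorem 3.** *Let $M$ be a loopless regular matroid of rank $d=n-1\ge1$, with characteristic polynomial $\chi_M$. Then $h_M=W_d(q^n-q\chi_M)$ satisfies (HS1)–(HS3). Moreover, $(g_0,\dots,g_{\lfloor d/2\rfloor})$ is the f-vector of a simplicial complex.*

By deletion–contraction, $h_G$ is a sum of polynomials $w_{G'}$. Theorem 1 cannot be proved term by term, because its analogue for $w$ is false. Indeed, $K_{k,k}$ has $w_2/w_1\sim3\cdot2^k$, whereas $A(2k,2)/A(2k,1)\sim(9/4)^k$. We instead prove an exact monotonicity property of random colorings (Lemma 6), and transfer it to the h-vector by a saddle point analysis that is uniform over all graphs.

## 2. Proof of Theorem 2

Let $\mathcal C_D$ be the set of finite sums of polynomials $t^a(1+t)^b$ with $a,b\ge0$ and $2a+b\ge D$. Then $\mathcal C_D\mathcal C_{D'}\subseteq\mathcal C_{D+D'}$.

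**Lemma 4.** *If $\sum f_jt^j\in\mathcal C_D$, then $0\le f_i\le f_{D-i}$ for $i\le D/2$, and $if_i\ge(D+1-i)f_{i-1}$ for $1\le i\le(D+1)/2$.*

*Proof.* It suffices to treat $t^a(1+t)^b$. Its coefficients are symmetric and unimodal about $a+b/2\ge D/2$, which gives the first claim. If $f_{i-1}\ne0$, then $i>a$ and
$$\frac{f_i}{f_{i-1}}=\frac{a+b+1-i}{i-a}\ge\frac{D+1-i-a}{i-a}\ge\frac{D+1-i}{i}.\qquad\square$$

**Lemma 5.** *Every graph on $n$ vertices has $w_G\in\mathcal C_{n-1}$. If $H$ is a spanning subgraph of $G$, then $h_G-h_H\in\mathcal C_{n-2}$.*

*Proof.* We use two results of Stanley [S1; S2, §3.15]. First, $P_G$ is the sum of the strict order polynomials $\bar\Omega_\Pi$ of the posets $\Pi$ given by the acyclic orientations of $G$. Second, for any natural labeling of $\Pi$, the polynomial $w_\Pi:=W_{|\Pi|}\bar\Omega_\Pi$ counts linear extensions by ascents.

We show $w_\Pi\in\mathcal C_{|\Pi|-1}$ by induction, using a variant of Brändén's decomposition of sign-graded posets [Br]. For an antichain, this is the γ-positivity of the Eulerian polynomials [FS].

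Otherwise, give the minimal elements the smallest labels. Cut each linear extension into maximal blocks $B_1,\dots,B_k$ consisting alternately of minimal and of nonminimal elements. The first block consists of minimal elements, so exactly $\lfloor k/2\rfloor$ of the cuts are ascents. The extensions with a given sequence of blocks are exactly the concatenations of linear extensions of those blocks. By induction they contribute
$$t^{\lfloor k/2\rfloor}\prod_jw_{B_j}\in\mathcal C_{2\lfloor k/2\rfloor+|\Pi|-k}\subseteq\mathcal C_{|\Pi|-1}.$$

Finally, deletion–contraction gives $h_G-h_{G-e}=w_{G/e}\in\mathcal C_{n-2}$. Iterating proves the second claim. $\square$

Taking $H$ edgeless, so that $h_H=0$, proves Theorem 2(a).

For (b), assume $n\ge3$. We follow an idea of Caviglia, Constantinescu and Varbaro [CCV]. The faces of $\Delta_G$ are certain chains of proper nonempty subsets $U$ of the vertex set. Let $I\subset\mathbb C[x_U]$ be its Stanley–Reisner ideal.

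Let $y_1,\dots,y_l$ be the variables indexed by the subsets of one fixed size. The quadrics $y_j(y_1+\dots+y_{j-1})$, $2\le j\le l$, lie in $I$, and their common zero set in $\mathbb C^l$ is the union of the coordinate axes. Taken over all $n-1$ sizes, these quadrics therefore form a regular sequence whose quotient has Krull dimension $n-1$.

Reduce modulo $n-1$ generic linear forms. The image $\bar I$ contains a regular sequence of full length consisting of products of two linear forms. Abedelfatah [Ab] proved that such an ideal has the Hilbert function of an ideal containing the squares of all variables. Passing to an initial ideal, the Hilbert function of the quotient by $\bar I$ is an f-vector.

Swartz [Sw, §3] proved that, for a complex of dimension $D-1$ with a convex ear decomposition, the face ring over $\mathbb C$ modulo $D+1$ generic linear forms has dimension $g_j$ in each degree $j\le\lceil D/2\rceil$. By [HS] this applies to $\Delta_G$ with $D=n-2$, which proves (b). $\square$

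## 3. Random colorings

Write
$$p_G(x)=x^nP_G(1/x)=\sum_{k=0}^{n-1}(-1)^ka_kx^k,\qquad \phi(x)=\frac{1-p_G(x)}x=\sum_{k=0}^{n-2}(-1)^ka_{k+1}x^k.$$
Then $p_G(1/q)$ is the probability that a uniformly random $q$-coloring is proper, and $q^n-P_G(q)=q^d\phi(1/q)$.

By Whitney's theorem, $a_k$ counts the $k$-sets of edges containing no broken circuit. Hence $a_1=m$ and
$$(k+1)a_{k+1}\le(m-k)a_k,\qquad a_2\ge\frac{m^2}6\ \ (m\ge2),\qquad a_k=\frac{m^k}{k!}+O_k(m^{k-1/2}).\tag{2}$$
The first statement holds because these sets form a simplicial complex. The second holds because there are at most $\frac13\binom m2$ triangles. For the third, the trace of the $l$-th power of the adjacency matrix bounds the number of $l$-cycles by $(2m)^{l/2}$. Each $l$-cycle gives one broken circuit, which lies in at most $m^{k-l+1}$ of the $k$-sets.

The probability $p_G(1/q)$ need not increase with $q$, as Seymour showed [Se]. In contrast, $q$ times the complementary probability always does.

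**Lemma 6.** *If $m\ge2$, then for every integer $q\ge1$,*
$$\varepsilon:=\phi\Big(\frac1{q+1}\Big)-\phi\Big(\frac1q\Big)\ \ge\ \frac1{200}\min\Big(1,\frac{m^2}{q^2}\Big).$$

*Proof.* We have $\phi(1)=1$ and $\phi(1/2)\ge3/2$, so assume $q\ge2$. Put $Q=q+1$.

*Case 1: $m\le\frac43(q+2)$.* Here $\varepsilon=\sum_{k\ge2}(-1)^kb_k$, where $b_k=a_k(q^{1-k}-Q^{1-k})\ge0$. By (2), for $k\ge2$,
$$b_{k+1}\le\frac{m-2}3\Big(\frac1q+\frac1Q\Big)b_k\le\frac89\cdot\frac{(q+\frac12)^2}{qQ}\,b_k\le\frac{25}{27}\,b_k.$$
So $\varepsilon\ge\frac2{27}b_2=\frac{2a_2}{27qQ}\ge\frac{m^2}{200q^2}$.

*Case 2: $m>\frac43(q+2)$.* Put $p=p_G(1/Q)$, $p'=p_G(1/q)$ and $v=q/(q+m)$. Then
$$\varepsilon=1-Qp+qp',\qquad v<\frac3{7+8/q}.$$
The events that individual edges are monochromatic are pairwise independent. The second moment inequality $\Pr(Y>0)\ge(\mathbb EY)^2/\mathbb EY^2$ therefore gives the known bound $p\le v$. If $p'\ge p$, then $\varepsilon\ge1-p\ge4/7$. So assume $p'<p$.

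Let $\psi$ be a uniform $q$-coloring. Independently, put each vertex in a set $I$ with probability $1/Q$. Recolor $I$ with the color $Q$. The result $\psi^+$ is a uniform $Q$-coloring.

Both colorings are proper exactly when $\psi$ is proper and $I$ contains no edge. One edge lies in $I$ with probability $Q^{-2}$, and two edges do so with probability at most $Q^{-3}$. By the second moment inequality, $I$ contains an edge with probability at least $(1-v)/Q$. Thus
$$\Pr(\text{both proper})\le p'\,\frac{q+v}{Q}.$$

Now condition on $\psi^+$ being proper. Let $D_u$ be the number of distinct $\psi^+$-colors on the neighbors of $u$, and put $S=\sum_u\mathbb ED_u$. Given $\psi^+$, the values of $\psi$ on $I$ are uniform, so $\psi$ is improper with probability at most $\sum_{u\in I}D_u/q$. By symmetry of the $Q$ colors, this sum has mean $S/(qQ)$. Hence
$$\Pr(\text{both proper})\ge p\Big(1-\frac S{qQ}\Big).$$
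Comparing the two bounds gives
$$\varepsilon\ge1-vp'-pS/q\ge1-v^2-pS/q.\tag{3}$$

We bound $S$ by entropy, in the spirit of the satisfiability coding lemma [PPZ]. Order the vertices, and let $D_u^-$ count the colors on the earlier neighbors of $u$. The chain rule for entropy and the inequality $1-j/Q\le(q/Q)^j$ give
$$\log(pQ^n)\le\sum_u\mathbb E\log(Q-D_u^-)\le n\log Q-\log(Q/q)\sum_u\mathbb ED_u^-.$$
Add the same inequality for the reversed order. Every color counted by $D_u$ is counted in at least one of the two orders, so
$$2\log(1/p)\ge S\log(Q/q)\ge S/(q+\tfrac12).$$
Since $p\log(1/p)\le1/e$, inequality (3) yields
$$\varepsilon\ge1-\frac9{(7+8y)^2}-\frac{2+y}e,\qquad y=\frac1q\in\Big[0,\frac12\Big].$$
The right side is concave in $y$ and exceeds $0.005$ at both endpoints. $\square$

**Lemma 7.** *For every integer $q\ge1$, $\ p_G(1/q)\le\exp\big(-m/(6\max(n,q))\big)$.*

*Proof.* Assume $q\ge2$ and let $\ell=\min(n,\lfloor q/2\rfloor)$. The edges of $K_n$ split into $n$ matchings. So $G$ has a spanning subgraph $G'$ with maximum degree at most $\ell$ and at least $m\ell/n$ edges.

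Color the vertices of $G'$ one at a time. Given that the earlier vertices are properly colored, any two of them have the same color with probability at most $1/(q-\ell)\le2/q$. A vertex with $k\le\ell$ earlier neighbors therefore sees on average at least $k-\binom k2\frac2q\ge k/2$ colors. It creates a conflict with conditional probability at least $k/(2q)$. Hence $p_G(1/q)\le\exp(-m\ell/(2qn))$, which implies the claim. $\square$

## 4. Proof of Theorem 1

If $m=1$, then $h_G=A_d$ and equality holds. Put
$$\delta(G)=\frac{h_i}{A(d,i)}-\frac{h_{i-1}}{A(d,i-1)}.$$
If the theorem fails, there is a sequence of pairs $(G,i)$ with $n\to\infty$, $m\ge2$, $1\le i\le d/2$ and $\delta(G)\le0$. We derive a contradiction, passing to subsequences freely.

Estimates are asserted for sufficiently late terms of the sequence. The letters $c,C$ denote positive absolute constants that may change from line to line. We write $\iota=\sqrt{-1}$ and $(d)_k=d!/(d-k)!$.

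### Step 1. Small $i$

By definition,
$$h_j=\sum_{l=0}^j(-1)^l\binom nl(j+1-l)^d\,\phi\Big(\frac1{j+1-l}\Big),\tag{4}$$
and $A(d,j)$ is the same sum with $\phi$ replaced by $1$.

Suppose $i+1\le d/(10\log n)$. For $j\le i$ we then have $\binom nl(1-\frac l{j+1})^d\le n^{-9l}$. Since $0\le\phi(1/q)\le q$, it follows that
$$h_j/A(d,j)=\phi(1/(j+1))+O(n^{-8}).$$
Lemma 6 gives $\delta(G)\ge cn^{-2}-O(n^{-8})>0$. So from now on we may assume $n/i=O(\log n)$.

### Step 2. An integral formula

Let $\beta(s)=(1-e^{-s})/s$. For $\theta>0$, consider the probability density $e^{-\theta u}/\beta(\theta)$ on $[0,1]$. Its mean $1/\theta-1/(e^\theta-1)$ decreases from $1/2$ to $0$. Its standard deviation satisfies $\sigma(\theta)\asymp(1+\theta)^{-1}$, and its third absolute central moment is $O(\sigma(\theta)^3)$.

Choose $\theta$ so that the mean is $i/n$. Then $0<\theta<n/i=O(\log n)$. Put
$$\eta=\frac1{\sigma(\theta)\sqrt n}\asymp\frac{1+\theta}{\sqrt n}\to0,\qquad Z=\frac\theta\eta\asymp\sqrt n\,\min(1,\theta).$$
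For $\xi\in\mathbb R$, let $s=\theta+\iota\eta\xi$ and
$$\Psi(\xi)=\big(\beta(s)/\beta(\theta)\big)^ne^{i(s-\theta)}.$$
This is the characteristic function of a standardized sum of $n$ independent variables. By Lyapunov's theorem, $\Psi(\xi)\to e^{-\xi^2/2}$.

We also need a global bound. Let $a=\theta/2$ and $b=\eta\xi/2$. The elementary inequalities $a^2/\sinh^2a\le(1+a^2/3)^{-1}$ and $\sin^2b/b^2\le(1+b^2/3)^{-1}$ give
$$\Big|\frac{\beta(s)}{\beta(\theta)}\Big|^2=1-\frac{b^2}{a^2+b^2}\Big(1-\frac{a^2\sin^2b}{b^2\sinh^2a}\Big)\le\frac{3+a^2}{3+a^2+b^2}.$$
Hence $|\Psi(\xi)|\le(1+c\xi^2/n)^{-n/2}$. This bound decreases in $n$, so dominated convergence applies to every fixed moment. The beta integral and Stirling's formula also give, for $0\le k\le n-2$,
$$\int|\xi|^k|\Psi|\,d\xi\le\Big(\frac nc\Big)^{\frac{k+1}2}\frac{\Gamma(\frac{k+1}2)\,\Gamma(\frac{n-k-1}2)}{\Gamma(\frac n2)}\le C^{k+1}\sqrt{k!}.$$

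Laplace inversion states that $\max(y,0)^l=\frac{l!\,\eta}{2\pi}\int e^{ys}s^{-l-1}d\xi$ for $l\ge1$. Substituting in (4) gives
$$h_j=\frac{d!\,\eta}{2\pi}\int\beta(s)^ne^{(j+1)s}\sum_{k=0}^{n-2}(-1)^ka_{k+1}\frac{s^k}{(d)_k}\,d\xi.$$
Put $J_0=\int\Psi\,d\xi$ and $J_1=\int e^{\iota\eta\xi}\Psi\,d\xi$. Both tend to $\sqrt{2\pi}$, and $(J_1-J_0)/\eta\to\int\iota\xi e^{-\xi^2/2}d\xi=0$. The case $\phi=1$ gives
$$A(d,i-1)\asymp d!\,\eta\,\beta(\theta)^ne^{i\theta},\qquad \frac{A(d,i)}{A(d,i-1)}=e^\theta\frac{J_1}{J_0}.\tag{5}$$
In general we obtain
$$\delta(G)=\eta\sum_{k=0}^{n-2}\frac{(-1)^ka_{k+1}}{(d)_k}\int s^k\,\Theta\,d\xi,\qquad \Theta(\xi):=\frac{\Psi(\xi)}\eta\Big(\frac{e^{\iota\eta\xi}}{J_1}-\frac1{J_0}\Big).\tag{6}$$

The kernel $\Theta$ depends only on $n$ and $i$, and $|\Theta|\le C\min(1+|\xi|,\sqrt n)\,|\Psi|$. It satisfies
$$\int\Theta\,d\xi=0,\qquad\Theta(\xi)\to\frac{\iota\xi\, e^{-\xi^2/2}}{\sqrt{2\pi}},\qquad\int|\xi|^k|\Theta|\,d\xi\le C^{k+1}\sqrt{k!}\quad(k\le n-2),\tag{7}$$
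with convergence of every fixed moment. For $k=n-2$, the last bound uses the factor $\sqrt n$.

### Step 3. Reduction to a subgraph

We claim that if $H$ is a spanning subgraph of $G$ with $m_0\ge1$ edges, then
$$\delta(G)\ge\delta(H)-Cd\,(1+Z)\,\mathcal E,\qquad \mathcal E:=\exp\Big(-\frac{m_0\min(1,\theta+\eta)}{24n}\Big)+e^{-n}.\tag{8}$$

Let $r_j=h_j(G)-h_j(H)$ and $\vartheta=\theta+\eta$. Lemmas 4 and 5 give $0\le r_{i-1}\le r_i$. By (5),
$$\delta(H)-\delta(G)\le\frac{r_{i-1}}{A(d,i-1)}\Big(1-e^{-\theta}\frac{J_0}{J_1}\Big)\le C\vartheta\,\frac{r_{i-1}}{A(d,i-1)}.$$
By (1) and the nonnegativity of the coefficients of $w_G$ and $w_H$,
$$r_{i-1}\le\sum_{j<i}w_j(H)\le e^{(i-1)\vartheta}w_H(e^{-\vartheta})=e^{i\vartheta}(1-e^{-\vartheta})^{n+1}\sum_{q\ge1}q^ne^{-q\vartheta}p_H(1/q).$$

For $0<y\le\sqrt n$ we have $\sum_qq^ne^{-qy}\le2\,n!/y^{n+1}$, since the sum is at most the integral plus the maximum of the summand. For $q\le4n/\vartheta$, use this with $y=\vartheta$ together with Lemma 7. For $q>4n/\vartheta$, use $e^{-q\vartheta}\le e^{-2n}e^{-q\vartheta/2}$ and take $y=\vartheta/2$. Since $\beta(\vartheta)\le1$, we obtain
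$$r_{i-1}\le C\,n!\,e^{i\vartheta}\beta(\vartheta)^n\,\mathcal E.$$

The function $iy+n\log\beta(y)$ has derivative $0$ at $y=\theta$. Its second derivative is $n\sigma(y)^2\le C/\eta^2$ for $y\ge\theta$. Hence $e^{i\vartheta}\beta(\vartheta)^n\le Ce^{i\theta}\beta(\theta)^n$. By (5), $r_{i-1}/A(d,i-1)\le Cn\mathcal E/\eta$, and (8) follows.

### Step 4. The case $Z\to z<\infty$

First consider any sequence of graphs with $m\ge2$ and $m\eta/d\to\lambda<\infty$. By (6),
$$\frac{d\,\delta(G)}{a_2\eta^2}=\sum_{k=1}^{n-2}(-1)^k\,\frac{a_{k+1}}{a_2}\Big(\frac\eta d\Big)^{k-1}\frac{d^k}{(d)_k}\int(Z+\iota\xi)^k\,\Theta\,d\xi.$$
We have $d^k/(d)_k\le e^k$, and (2) gives $a_{k+1}/a_2\le2m^{k-1}/(k+1)!$. By (7), the $k$-th term is at most $B^k/\sqrt{k!}$ in absolute value, for some $B=B(z,\lambda)$. So we may take limits term by term.

By (2), the factor $\frac{a_{k+1}}{a_2}(\eta/d)^{k-1}$ tends to $2\lambda^{k-1}/(k+1)!$. Indeed, $m\to\infty$ if $\lambda>0$, and the upper bound suffices if $\lambda=0$. Let $N$ be a standard normal variable. By (7) and Gaussian integration by parts, the integral tends to $-k\,\mathbb E(z+\iota N)^{k-1}$. Therefore
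$$\frac{d\,\delta(G)}{a_2\eta^2}\to\sum_{l\ge0}\frac{2(-\lambda)^l}{l!\,(l+2)}\,\mathbb E(z+\iota N)^l=2\int_0^1v\,e^{-\lambda zv-\lambda^2v^2/2}\,dv>0.\tag{9}$$

Our counterexamples must therefore have $m\eta/d\to\infty$. Fix $\Lambda>0$, and choose a spanning subgraph $H$ with $\lceil\Lambda d/\eta\rceil$ edges. Applying (9) to $H$ and then using (8) gives
$$\liminf\frac{\delta(G)}d\ge\int_0^\Lambda v\,e^{-zv-v^2/2}\,dv-C(1+z)e^{-\Lambda/48}.$$
This is positive for large $\Lambda$, a contradiction.

### Step 5. The case $Z\to\infty$

Put $x_0=\theta/d$. Since $Z=O(\sqrt n)$ and $\theta=O(\log n)$, we have $x_0=O(1/Z)$.

First consider any sequence of graphs with $m\ge2$ and $\lambda:=mx_0\le2Z^{1/20}$. We claim that
$$\delta(G)\ge c\,\min(1,\lambda^2)\,d/Z^2.\tag{10}$$
Put $L=\max(1,\lambda)$ and $K=\lfloor Z^{1/8}\rfloor$. Then $L^2=o(K)$ and $K^4/Z=o(L^{-2})$. Define
$$F(u)=\frac{m-\phi(x_0u)}{m^2x_0}=\sum_{k\ge1}F_ku^k.$$
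By (2), $|F_k|\le L^k/k!$. Define a linear functional on polynomials of degree at most $n-2$ by
$$\mathcal L(u^k)=\frac{d^k}{(d)_k}\int(1+\iota\xi/Z)^k\,\Theta\,d\xi.$$
Since $\mathcal L(1)=0$, formula (6) reads
$$\delta(G)=-\eta m^2x_0\,\mathcal L(F).\tag{11}$$

*Truncation.* Let $f=\sum_{k\le K}F_ku^k$. By (7), $|\mathcal L(u^k)|\le C^{k+1}\sqrt{k!}$. Since $L^2=o(K)$, it follows that $\mathcal L(F-f)=O(2^{-K})$. Likewise $F-f$ and its derivative are $O(2^{-K})$ on $[0,2]$.

*The size of $f$.* Let $\|\cdot\|$ be the supremum norm on $[0,2]$. Markov's inequality states that $\|R'\|\le K^2\|R\|$ for polynomials $R$ of degree at most $K$.

Put $u_q=1/(qx_0)$. The Bonferroni inequalities give $0\le m-\phi(1/q)\le\binom m2/q$, so $0\le F(u_q)\le u_q/2$. Every point of $[0,2]$ is within $O(x_0)$ of some $u_q\in[0,2]$. Hence $\|f\|\le1+o(1)+O(K^2x_0)\|f\|$, and so $\|f\|\le2$.

*The slope of $f$.* For $q=\lfloor1/x_0\rfloor$, Lemma 6 gives
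$$\frac{F(u_q)-F(u_{q+1})}{u_q-u_{q+1}}\ge\frac1{200}\min\Big(1,\frac{q^2}{m^2}\Big)\ge cL^{-2}.$$
Both points are $1+O(x_0)$, and $\|f''\|\le2K^4$. By the mean value theorem,
$$f'(1)\ge cL^{-2}-O(K^4/Z).\tag{12}$$

*The factors $d^k/(d)_k$.* Let $\tilde f=\sum_{k\le K}\frac{d^k}{(d)_k}F_ku^k$. Then $\tilde f=\gamma(\mathcal D)f$, where
$$(\mathcal DR)(u)=uR'(u),\qquad\gamma(y)=\frac{d^y\,\Gamma(d+1-y)}{\Gamma(d+1)}.$$
By Stirling's formula, $\gamma$ is analytic and uniformly bounded on the disc $|y|\le\sqrt d$. Its $j$-th Taylor coefficient is therefore $O(d^{-j/2})$, and $\gamma(0)=1$. On polynomials of degree at most $K$, the operator $\mathcal D$ has norm at most $2K^2=o(\sqrt d)$.

It follows that $\|\tilde f-f\|=O(K^2/\sqrt d)=O(K^2/Z)$. By Markov's inequality,
$$\tilde f'(1)=f'(1)+O(K^4/Z),\qquad|\tilde f^{(j)}(1)|\le3K^{2j}.$$

*Proof of (10).* Taylor expansion gives
$$\mathcal L(f)=\int\tilde f(1+\iota\xi/Z)\,\Theta\,d\xi=\sum_{j=0}^K\frac{\tilde f^{(j)}(1)}{j!\,Z^j}\int(\iota\xi)^j\,\Theta\,d\xi.$$
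By (7), the integral is $0$ for $j=0$ and tends to $-1$ for $j=1$. The terms with $j\ge2$ sum to $O(K^4/Z^2)$. Together with (12), this gives
$$-Z\,\mathcal L(F)=(1+o(1))f'(1)+O(K^4/Z)\ge cL^{-2}.$$
Since $\eta m^2x_0/Z=\lambda^2d/Z^2$, equation (11) proves (10).

Our counterexamples must therefore have $mx_0>2Z^{1/20}$. Choose a spanning subgraph $H$ with $m_0=\lceil Z^{1/20}/x_0\rceil$ edges. Then
$$\frac{m_0\min(1,\theta)}n\ge\frac{Z^{1/20}}{2\max(1,\theta)}\ge Z^{1/40},$$
because $\theta=O(\log n)$, and $Z\asymp\sqrt n$ whenever $\theta\ge1$. Applying (10) to $H$ and then using (8) gives
$$\delta(G)/d\ge cZ^{-2}-CZ\big(\exp(-Z^{1/40}/24)+e^{-n}\big)>0.$$
This contradiction completes the proof of Theorem 1. $\square$

## 5. Proof of Theorem 3

Differentiating the generating function shows that if $W_rf=\sum\alpha_jt^j$, then
$$[t^j]\,W_{r+1}(qf)=(j+1)\alpha_j+(r+1-j)\alpha_{j-1}.\tag{13}$$
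Coefficients with negative index are zero.

**Lemma 8.** *Let $N$ be a loopless regular matroid of rank $r\ge1$, and write $W_{r+1}(q\chi_N)=\sum w_jt^j$. Then all $w_j\ge0$, $w_j\le w_{r-j}$ for $j\le r/2$, and $w_{j-1}\le w_j$ for $j\le(r+1)/2$.*

*Proof.* We begin as [BD] and [BL] do for flows. Represent $N$ by a totally unimodular matrix with columns $v_e\in\mathbb Z^r$ that include the standard basis. By inclusion–exclusion, $\chi_N(q)$ counts the $x\in(\mathbb Z/q)^r$ with $\langle v_e,x\rangle\ne0$ for all $e$. Equivalently, it counts the points of $q^{-1}\mathbb Z^r$ in the open cells into which the hyperplanes $\langle v_e,x\rangle\in\mathbb Z$ cut $(0,1)^r$.

Each closed cell has the form $\{x:k_e\le\langle v_e,x\rangle\le k_e+1\text{ for all }e\}$. By total unimodularity it is a lattice polytope. It has width one with respect to each facet, so its pulling triangulations are regular and unimodular [HPPS, §2].

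Athanasiadis [At, Theorem 1.3] proved that an $r$-dimensional lattice polytope with a regular unimodular triangulation satisfies
$$h^*_r\le\dots\le h^*_{\lfloor(r+1)/2\rfloor},\qquad h^*_{r-j}\le h^*_{j+1}\quad(0\le j\le(r-1)/2).$$
Write $W_r\chi_N=\sum\alpha_jt^j$. By Ehrhart reciprocity, $\alpha_j$ is the sum of $h^*_{r-j}$ over the cells. Thus all $\alpha_j\ge0$, and
$$\alpha_0\le\dots\le\alpha_{\lfloor r/2\rfloor},\qquad\alpha_j\le\alpha_{r-1-j}\quad(j\le(r-1)/2).$$
By (13), $w_j\ge0$ and
$$\begin{aligned}w_{r-j}-w_j&=(j+1)(\alpha_{r-1-j}-\alpha_j)+(r+1-j)(\alpha_{r-j}-\alpha_{j-1}),\\ w_j-w_{j-1}&=(j+1)(\alpha_j-\alpha_{j-1})+(r+2-j)(\alpha_{j-1}-\alpha_{j-2}).\end{aligned}$$
The first line is nonnegative for $j<r/2$, and the second for $j\le r/2$. For odd $r$, the remaining inequality $w_{(r-1)/2}\le w_{(r+1)/2}$ is a case of the first line. $\square$

We may assume that $M$ is simple. Start from a basis and add the other elements one at a time. Deletion–contraction gives
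$$h_M=h_{T_n}+\sum_NW_d(q\chi_N),$$
where $T_n$ is a tree on $n$ vertices and each $N$ is a loopless regular matroid of rank $n-2$. Theorem 2(a) and Lemma 8 now give (HS1) and (HS2). They also give
$$b(n,j):=g_j(T_n)\ \le\ g_j(M)\ \le\ A(n,j)\qquad(j\le d/2).\tag{14}$$
The upper bound follows from the analogue of (1) and from Lemma 8 applied to $M$ itself.

It remains to prove the f-vector assertion, which implies (HS3). By the Kruskal–Katona theorem, it suffices to find, for each $i\ge1$ with $n\ge2i+3$, an integer $a$ such that $\binom ai\le g_i$ and $g_{i+1}\le\binom a{i+1}$. We deduce this from (14).

**An upper bound on $g_{i+1}/g_i$.** Put $E_j=A(d,j)$, $\rho=E_i/E_{i-1}$ and $\kappa=A(n,i+1)/A(n,i)$. By (13),
$$\begin{aligned}A(n,j)&=(j+1)E_j+(n-j)E_{j-1},\\ b(n,j)&=(j+1)(E_j-E_{j-1})+(n-j)(E_{j-1}-E_{j-2}).\end{aligned}$$
Log-concavity of the Eulerian numbers gives $b(n,i)\ge(1-1/\rho)A(n,i)$ and $\kappa\le\frac{i+2}{i+1}\rho$. Lemma 4 gives $\rho\ge(i+2)/i$.

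Also, $A(n,j)/(j+1)^n$ is nonincreasing in $j$. Indeed, by Laplace's classical volume formula it is proportional to the volume of $\{x\in[0,\frac1{j+1}]^{n+1}:\sum x_l=1\}$, and these sets are nested. So $\kappa\le(\frac{i+2}{i+1})^n$, and
$$\frac{g_{i+1}}{g_i}\le\kappa+\frac\kappa{\rho-1}\le\Big(\frac{i+2}{i+1}\Big)^n+\frac{i+4}2.\tag{15}$$

**A lower bound on $g_i$.** We claim that
$$X:=\big(i!\,b(n,i)\big)^{1/i}\ge(i+1)\Big[\Big(\frac{i+2}{i+1}\Big)^n+\frac{i+7}2\Big].\tag{16}$$
Compare $T_{n+1}$ with $T_n$ plus an isolated vertex. Lemmas 4 and 5 and formula (13) give $b(n+1,i)\ge(i+1)b(n,i)$. Since $(i+1)^{1/i}\ge\frac{i+2}{i+1}$, it suffices to prove (16) for $n=2i+3$. There $(\frac{i+2}{i+1})^n\le(3/2)^5<8$, so it is enough that
$$i!\,b(2i+3,i)\ge Y_i:=\big((i+1)(i+23)/2\big)^i.$$

For $i=1,2,3$ this follows from the values $b(2i+3,i)=24,\ 1015,\ 69580$. In general,
$$b(2i+3,i)\ge\tfrac2{i+2}A(2i+3,i)\ge A(2i+2,i)\ge(2i+1)!.$$
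For $i=4$, use $A(10,4)=1310354$. For $i\ge5$ we have $i!\,(2i+1)!\ge Y_i$ by induction. The base case is $5!\,11!>84^5$, and the step follows from
$$Y_{i+1}/Y_i\le e^2(i+2)(i+24)/2\le4(i+1)^3.$$
This proves (16).

**Conclusion.** Let $a$ be the largest integer with $\binom ai\le g_i$. The arithmetic–geometric mean inequality gives
$$X^i\le i!\,g_i<i!\binom{a+1}i\le\Big(a+1-\frac{i-1}2\Big)^i.$$
Hence $a-2i>X-\frac32(i+1)$. By (15) and (16),
$$\binom a{i+1}\ge\binom{a+1}i\frac{a-2i}{i+1}\ge g_i\Big(\frac X{i+1}-\frac32\Big)\ge g_{i+1}.$$
This proves Theorem 3. $\square$

## References

[Ab] A. Abedelfatah, On the Eisenbud–Green–Harris conjecture, *Proc. Amer. Math. Soc.* 143 (2015), 105–115.

[At] C. A. Athanasiadis, h\*-vectors, Eulerian polynomials and stable polytopes of graphs, *Electron. J. Combin.* 11(2) (2004), R6.

[BD] F. Breuer and A. Dall, Bounds on the coefficients of tension and flow polynomials, *J. Algebraic Combin.* 33 (2011), 465–482.

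[BL] M. Beck and E. León, Binomial inequalities for chromatic, flow, and tension polynomials, arXiv:1804.00208 (2021 version).

[Br] P. Brändén, Sign-graded posets, unimodality of W-polynomials and the Charney–Davis conjecture, *Electron. J. Combin.* 11(2) (2004), R9.

[CCV] G. Caviglia, A. Constantinescu and M. Varbaro, On a conjecture by Kalai, *Israel J. Math.* 204 (2014), 469–475.

[FS] D. Foata and M.-P. Schützenberger, *Théorie géométrique des polynômes eulériens*, Lecture Notes in Math. 138, Springer, 1970.

[HPPS] C. Haase, A. Paffenholz, L. Piechnik and F. Santos, Existence of unimodular triangulations – positive results, *Mem. Amer. Math. Soc.* 270 (2021).

[HS] P. Hersh and E. Swartz, Coloring complexes and arrangements, *J. Algebraic Combin.* 27 (2008), 205–214.

[Hu] J. Huh, Milnor numbers of projective hypersurfaces and the chromatic polynomial of graphs, *J. Amer. Math. Soc.* 25 (2012), 907–927.

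[PPZ] R. Paturi, P. Pudlák and F. Zane, Satisfiability coding lemma, *Chicago J. Theoret. Comput. Sci.* (1999).

[S1] R. P. Stanley, Acyclic orientations of graphs, *Discrete Math.* 5 (1973), 171–178.

[S2] R. P. Stanley, *Enumerative Combinatorics*, Vol. 1, 2nd ed., Cambridge Univ. Press, 2012.

[Se] P. Seymour, Two chromatic polynomial conjectures, *J. Combin. Theory Ser. B* 70 (1997), 184–196.

[St] E. Steingrímsson, The coloring ideal and coloring complex of a graph, *J. Algebraic Combin.* 14 (2001), 73–84.

[Sw] E. Swartz, g-elements, finite buildings and higher Cohen–Macaulay connectivity, *J. Combin. Theory Ser. A* 113 (2006), 1305–1320.

[ZD] M. Zhang and F. Dong, A sharp form of Welsh's log-concavity inequality for chromatic polynomials, arXiv:2611.32465.
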